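\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{\mathfrak p}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tV}{\widetilde V}
\newcommand{\tG}{\widetilde G}
\newcommand{\omin}{\omega^{\rm in}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Stability of the Kolmogorov flow]
{A short proof of the asymptotic stability of the Kolmogorov flow}
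\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jia, Wei and Zhang proved that the Kolmogorov flow on a non-square
torus is asymptotically stable under vorticity perturbations of size
$\nu^{1/3}$ in $H^3$. In this paper we give a short, self-contained proof
of their theorem, with the same threshold, norms and decay rates. All
resolvent estimates are replaced by one modified energy, which applies to
the time-dependent background shear at all times. The reaction term is
handled by duality and a second commutator identity. At high horizontal
frequencies we use the transport structure of the equation. As a result,
an $H^2$ theory for the linearized Euler equation suffices, and the sharp
pointwise estimates at the critical points are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A slightly viscous two-dimensional fluid tends to organize quickly into a
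large-scale state, which then survives for a time of order $\nu^{-1}$. On a
non-square torus the basic example of such a metastable state is the
Kolmogorov flow $(e^{-\nu t}\cos y,0)$. We study nearby solutions of the
Navier--Stokes equations on $\T_\tp\times\T_{2\pi}$, where $\tp=2\pi\kappa$
and $0<\kappa<1$:
\begin{equation}\label{NS}
\pa_t\Om-\nu\Delta\Om+U\cdot\na\Om=0,\qquad
U=\na^\perp\Delta^{-1}\Om,\qquad \Om|_{t=0}=\Om_0 .
\end{equation}
Here $\na^\perp=(-\pa_y,\pa_x)$ and, as in \cite{CJWZ}, the velocity is
normalized to have mean zero. We write $P_0h$ for the average of $h$ in $x$,
$h_{\neq}=P_{\neq}h=h-P_0h$, and $\la t\ra=(1+t^2)^{1/2}$.

\subsection{Statement of the main result}
Our purpose is to give a new proof of the following theorem.

\begin{theorem}[Chen, Jia, Wei and Zhang \cite{CJWZ}]\label{main}
There are $\epsilon,\epsilon_1,C>0$, depending only on $\kappa$, with the
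following property. Let $0<\nu\le\epsilon_1$ and
$\|\Om_0-\sin y\|_{H^3}\le\epsilon_1\nu^{1/3}$, and put
$\Phi(t)=\epsilon\nu^{1/2}\min(t,\nu^{-1})+\nu t$. Then the solution of
\eqref{NS} is global, and for all $t\ge0$,
\begin{align}
\|\Om_{\neq}(t)\|_{L^2}&\le C\big(\nu^{1/3}+\la\nu t^3\ra^{-1}\big)
 e^{-\Phi(t)}\|P_{\neq}\Om_0\|_{H^3},\label{th1}\\
\|U_{\neq}(t)\|_{L^2}&\le C\big(\nu^{1/3}+\la t\ra^{-1}\big)
 e^{-\Phi(t)}\|P_{\neq}\Om_0\|_{H^3},\label{th2}\\
\|\Om(t)-e^{-\nu t}\sin y\|_{L^2}&\le
 Ce^{-\nu t/2}\|\Om_0-\sin y\|_{H^3}.\label{th3}
\end{align}
\end{theorem}

We make three comments.
\begin{itemize}
\item[1.] The proof uses only textbook facts: global well-posedness of
\eqref{NS}, Sobolev and interpolation inequalities, elementary semigroup
theory and the spectral theorem. No estimate is quoted from \cite{CJWZ} or
from any other work on shear flows.
\item[2.] The non-shear part of the data enters only through
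$\|\pa_x\Om_0\|_{H^2}$, which can replace $\|P_{\neq}\Om_0\|_{H^3}$
throughout.
\item[3.] The paper \cite{CJWZ} also proves sharp pointwise bounds for the
linearized Euler equation, which are of independent interest. We neither
use nor reprove them.
\end{itemize}

\subsection{Background and related work}

\subsubsection{Stability mechanisms and thresholds}
The study of enhanced dissipation near the Kolmogorov flow began with Beck
and Wayne \cite{BW} and was continued in \cite{LX,IMM,WZZ,WZ}. Vorticity
depletion at the critical points was predicted by Bouchet and Morita
\cite{BM} and proved by Wei, Zhang and Zhao \cite{WZZ2}. Sharp pointwise
versions for general periodic shears were recently obtained by Beekie, Chen
and Jia \cite{BCJ}. For the nonlinear problem, \cite{WZZ} reached the
threshold $\nu^{2/3+}$. The exponent $1/3$ was known for the Couette flow
\cite{MZ,WZ2}, and to our knowledge \cite{CJWZ} contains the only earlier
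proof of it for the Kolmogorov flow.

\subsubsection{Methods used here}
We keep the framework of \cite{CJWZ}. This includes the quasilinear
approximation (attributed there to work of Wei and Zhang on the Couette
flow), the times $\nu^{-1/6}$ and $\nu^{-4/9}$, the almost conserved
quantity and its weighted coercivity, and the Fourier transform in the
value of the shear. The operators $A,B$ of Section \ref{sec:comm} come from
\cite{WZ}.

Bounded operators with a positive commutator go back to Kato \cite{Kato}.
Our construction follows Mourre's theory \cite{Mou}, in the energy form due
to G\'erard \cite{Ger} and under a weak conjugacy condition in the spirit
of \cite{BdMM}. Conjugate operators were applied to monotone shears in
\cite{GNRS}. The closest work is that of N.~Zhang \cite{Zha}, who uses a
bounded function of the dilation generator to obtain the threshold
$\nu^{5/8}$ for the Poiseuille flow on $\T\times\R$. That argument relies on
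exact scaling, which the torus lacks. The singular integral in Section
\ref{sec:st} is a relative of the one introduced by Bedrossian, He, Iyer and
Wang \cite{BHIW}. Including the heat evolution of the initial mean flow in
the background is also done in \cite{Zha,XC}.

\subsection{Main ideas and outline of the proof}

\subsubsection{A modified energy}
The linearized Euler operator $B$ has a nonnegative commutator with a
variant $L$ of $\sin y\,\pa_y$. We construct a bounded function $M$ of $L$
such that $i[B,M]$ controls the velocity. Adding a small multiple of $M$ to
the energy gives inviscid damping and enhanced dissipation in one
differential inequality. It allows a perturbed and decaying shear, so we
need no resolvent estimates, compactness arguments or freezing of
coefficients.

\subsubsection{The approximate solution}
We multiply both the vorticity and the stream function of the linearized
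Euler solution by one explicit factor. This factor accounts for viscosity
and for the perturbation of the shear, so no change of coordinates is
required.

\subsubsection{The transport term}
Treating transport by the approximate solution as a forcing at all
frequencies is what calls for endpoint pointwise bounds in \cite{CJWZ}. We
treat it as a forcing only for $|k|\le\nu^{-1/6}t^{1/2}$. For higher
frequencies the plain energy identity is enough, and there the transport
term cancels. An $H^2$ estimate for the linearized Euler equation then
suffices, and its key coercivity inequality takes a few lines.

\subsubsection{The reaction term}
This term oscillates like $e^{-ilt\cos y}$ and forces a mode $k\ne l$. A
second commutator identity shows that solutions of the adjoint problem are
square integrable in time, in $H^{-1}$, against each such oscillation.
Duality then controls the reaction term without dyadic decompositions or
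subdivisions of time.

\subsubsection{Organization and notation}
Section \ref{sec:props} states the main propositions and deduces Theorem
\ref{main}. Sections \ref{sec:comm}--\ref{sec:st} contain the linear
estimates, Section \ref{sec:app} treats the approximate solution, and
Sections \ref{sec:nl}--\ref{sec:re} contain the nonlinear estimates.

All constants depend only on $\kappa$, and $\epsilon_1$ is taken as small
as needed. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm
and product, and a prime for $\pa_y$. With $\alpha=1/\kappa>1$ we expand
$f=\sum_{k\in\alpha\Z}f_k(y)e^{ikx}$, normalizing $dx$ so that
$\|f\|^2=\sum\|f_k\|^2$. On the mode $k$ we put
\[
p=-\Delta_k=k^2-\pa_y^2,\qquad \|f\|_{H^s_k}=\|p^{s/2}f\|.
\]
Functions on the mode $k=0$ have mean zero. For $k\neq0$, multiplication by
a $C^j$ function is bounded on $H^{\pm j}_k$, uniformly in $k$. Finally let
\[
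S=1+\Delta^{-1}P_{\neq},\qquad \la f,g\ra_*=\la f,Sg\ra .
\]
Since $1-\alpha^{-2}\le S\le1$, we have $\|f\|_*\sim\|f\|$.

\section{Main propositions and proof of Theorem \ref{main}}\label{sec:props}

We use the notation
\[
a=e^{-\nu t},\quad t_*=\int_0^te^{-\nu s}ds,\quad z=\nu^{1/3}t,\quad
T_0=\nu^{-1/6},\quad T_1=\nu^{-4/9}.
\]
On $[0,T_1]$ we have $a\sim1$ and $t_*\sim t$. Let $W=P_0U^x|_{t=0}$ and
\[
V=e^{\nu t\pa_y^2}W=a(\cos y+\tV).
\]
The function $\tV$ has mean zero and solves $\pa_t\tV=\nu(1+\pa_y^2)\tV$.
Hence
\begin{equation}\label{V}
\|\tV(t)\|_{C^3}\lesssim\|\Om_0-\sin y\|_{H^3}\le\epsilon_1\nu^{1/3},
\qquad \|V-aW\|_{L^\infty}\lesssim\nu^{4/3}t .
\end{equation}
The perturbation $\om=\Om+V'$, with $u=\na^\perp\Delta^{-1}\om=U-(V,0)$,
solves
\begin{equation}\label{pert}
\pa_t\om+V\pa_xS\om-\nu\Delta\om=(V+V'')\pa_x\Delta^{-1}\om-u\cdot\na\om,
\end{equation}
with initial value $\omin=P_{\neq}\Om_0$. We put
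$\mu=\|\pa_x\Om_0\|_{H^2}$ and $\mu_k=\|\omin_k\|_{H^2_k}$, so that
\begin{equation}\label{mu}
\sum_k\mu_k\lesssim\mu\lesssim\|P_{\neq}\Om_0\|_{H^3}
\le\epsilon_1\nu^{1/3}.
\end{equation}

\subsection{Linear estimates}
The linear equation for one mode is
\begin{equation}\label{lin}
\pa_tf+ikVSf-\nu\Delta_kf=F.
\end{equation}
We measure dissipation by
\[
D_k(f)=\nu\|f\|_{H^1_k}^2+a|k|\|f\|_{H^{-1}_k}^2,\qquad
D(f)=\sum_kD_k(f_k),
\]
where $D_0(f)=\nu\|f'\|^2$. The arithmetic--geometric mean inequality and
$p\ge k^2$ give
\begin{equation}\label{interp}
\big((\nu a|k|)^{1/2}+\nu^{2/3}a^{1/3}|k|\big)\|f\|^2\lesssim D_k(f).
\end{equation}

\begin{proposition}\label{prop:energy}
There are $\delta_0,c>0$ and self-adjoint operators $\cM_k$, $k\ne0$,
uniformly bounded on $L^2$ and $H^{\pm1}_k$, such that
$\cE_k(f):=\la\cM_kf,f\ra\sim\|f\|^2$ and the following holds. Let
$\nu\ge0$ and $V=a(\cos y+\tV)$, where $a(t)$ and $\tV(t,y)$ are any real
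functions with $0<a\le1$ and $\|\tV(t)\|_{C^1}\le\delta_0\nu^{1/3}$. Then
solutions of \eqref{lin} satisfy
\[
\frac{d}{dt}\cE_k(f)+2\nu\cE_k(f)+cD_k(f)\le2\re\la F,\cM_kf\ra .
\]
\end{proposition}

On a time interval $I\subset[0,T_1]$ we define
\begin{gather*}
\|f\|_{X_k}^2=\sup_I\|f\|^2+\int_ID_k(f)\,dt,\qquad
\|f\|_X^2=\sup_I\|f\|^2+\int_ID(f)\,dt,\\
\|f\|_{Z_k}^2=\|f\|_{X_k}^2+\sup_{l\in\alpha\Z}|k-l|
\int_I\|W'e^{ilt_*W}f\|_{H^{-1}}^2dt,\qquad
\|f\|_Z^2=\sum_k\|f_k\|_{Z_k}^2 .
\end{gather*}
Note that $\|f\|_X^2\le\sum\|f_k\|_{X_k}^2\le\|f\|_Z^2$.

\begin{proposition}\label{prop:st}
Let $k\in\alpha\Z$ and let $f$ solve \eqref{lin} on
$I=[t_-,t_+]\subset[0,T_1]$. Then
\[
\|f\|_{X_k}\lesssim\|f(t_-)\|+\sup_{\|\zeta\|_{Z_k}\le1}
\Big|\int_I\la F,\zeta\ra\,dt\Big| .
\]
\end{proposition}

\subsection{Quasilinear approximation}
Let $B=\cos y\,S$. For $0<|k|\le\nu^{-1/9}$ put
\begin{gather*}
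w_k=e^{-ikt_*B}\omin_k,\qquad \psi_k=\Delta_k^{-1}w_k,\qquad
\lambda_k^2=\nu k^2\int_0^ts_*^2\,ds,\\
g_k=\exp\big(-ikt_*(W-\cos y)-\lambda_k^2\sin^2y\big),\qquad
\tG_k=e^{ikt_*W}g_kw_k .
\end{gather*}
Summing over these $k$, we define
\[
\om_L=\sum g_kw_ke^{ikx},\quad \phi_L=\sum g_k\psi_ke^{ikx},\quad
u_L=\na^\perp\phi_L,\quad \rho=\Delta^{-1}\om_L-\phi_L .
\]
Thus $\phi_L$ is only an approximate stream function for $\om_L$. Let
$\Gamma=\pa_y+t_*W'\pa_x$ and
\[
Er=\pa_t\om_L+V\pa_x\om_L-V''\pa_x\phi_L-\nu\Delta\om_L+u_L\cdot\na\om_L .
\]

\begin{proposition}\label{prop:app}
On the time interval $[0,T_1]$ we have
\begin{gather}
\la z\ra^3\|\om_L\|+\la z\ra^2\|\pa_x\om_L\|_{L^\infty}
+\|\Gamma\om_L\|_{L^\infty}+\la t\ra^{-1}\|\na\om_L\|_{L^\infty}
\lesssim\mu,\label{app1}\\
t|k|\,\|\tG_k\|_{H^1}\lesssim\nu^{-1/3}\mu_k,\label{app2}\\
\la t\ra\|u_L^x\|_{L^\infty}+\la t\ra^{3/2}\|u_L^y\|_{L^\infty}
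\lesssim\mu,\label{app3}\\
\|\na\rho\|_{L^\infty L^2}+\||D_x|^{1/2}\na\rho\|_{L^2L^2}
+\nu^{1/6}\|\na\rho\|_{L^2L^\infty}\lesssim\nu^{1/3}\mu,\label{app4}\\
\|\pa_x\rho\|_{L^1(0,T_0;L^2)}+\|Er\|_{L^1L^2}
\lesssim\nu^{1/3}\mu.\label{app5}
\end{gather}
\end{proposition}

Let $\om_e=\om-\om_L$ and
$u_r=u-u_L=\na^\perp(\Delta^{-1}\om_e+\rho)$. Then
\begin{gather}
\pa_t\om_e+V\pa_xS\om_e-\nu\Delta\om_e=F,\label{ome}\\
F=-Er+V''\pa_x\rho+(V+V'')\pa_x\Delta^{-1}\om_e
-u\cdot\na\om_e-u_r\cdot\na\om_L .\notag
\end{gather}
The initial value of $\om_e$ consists of the modes $|k|>\nu^{-1/9}$ of
$\omin$, so
\begin{equation}\label{ome0}
\|\om_e(0)\|\le\nu^{1/3}\|\pa_x^3\omin\|\lesssim\nu^{1/3}\mu .
\end{equation}

\subsection{Energy estimates in the three time regimes}

\begin{proposition}\label{prop:short}
For $0\le t\le T_0$ we have $\|\om_e(t)\|\lesssim\nu^{1/3}\mu$.
\end{proposition}

After $T_0$, the mode $k$ is estimated by the plain energy identity until
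the time
\[
t_k=\max\big\{T_0,\ \min\{\nu^{1/3}k^2,\nu^{-1/3}\}\big\},
\]
and by Proposition \ref{prop:st} from then on. For $t\ge T_0$, let $Q=Q(t)$
be the projection onto the modes with $t<t_k$. Thus $Q=0$ for
$t\ge\nu^{-1/3}$, while for $t<\nu^{-1/3}$ it projects onto
$|k|>K(t):=\nu^{-1/6}t^{1/2}$. The function $K$ is chosen so that
\begin{equation}\label{K}
\int_0^{\nu^{-1/3}}\frac{dt}{K}=2,\qquad
\int_0^{\nu^{-1/3}}\Big(\frac Kt+\frac tK\Big)dt\le3\nu^{-1/3}.
\end{equation}

\begin{proposition}\label{prop:re}
On any interval $I=[T_0,T]\subset[T_0,T_1]$, and for every $\zeta$,
\begin{gather}
\int_I|\la u_r\cdot\na\om_L,\zeta\ra|\,dt\lesssim
\epsilon_1\big(\|\om_e\|_X+\nu^{1/3}\mu\big)\|\zeta\|_Z,\label{re1}\\
\int_I\|Q(u_r\cdot\na\om_L)\|\,dt\lesssim\epsilon_1\|\om_e\|_X.\label{re2}
\end{gather}
\end{proposition}

\begin{proposition}\label{prop:mid}
For $T_0\le t\le T_1$ we have $\|\om_e(t)\|\lesssim\nu^{1/3}\mu$.
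\end{proposition}

\begin{proposition}\label{prop:long}
There are $\epsilon,\epsilon_2>0$ such that, if
$\|\om(T_1)\|\le\epsilon_2\nu^{2/3}$, then
\[
e^{\Phi(t)}\|\om_{\neq}(t)\|+e^{\nu t/2}\|\om(t)\|\lesssim\|\om(T_1)\|
\qquad\text{for }t\ge T_1 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Global existence is classical. For $t\le T_1$, Propositions
\ref{prop:app}, \ref{prop:short} and \ref{prop:mid} give
\[
\|\om\|\lesssim(\la\nu t^3\ra^{-1}+\nu^{1/3})\mu,\qquad
\|u\|\le\|u_L\|+\|\na\rho\|+\|\om_e\|\lesssim(\la t\ra^{-1}+\nu^{1/3})\mu,
\]
and $\Phi(t)\lesssim1$. Since $\nu T_1^3=\nu^{-1/3}$, we get
$\|\om(T_1)\|\lesssim\nu^{1/3}\mu\lesssim\epsilon_1\nu^{2/3}$. Hence
Proposition \ref{prop:long} applies, and
$\|u_{\neq}\|\le\|\om_{\neq}\|\lesssim\nu^{1/3}\mu e^{-\Phi(t)}$ for
$t\ge T_1$. As $\Om_{\neq}=\om_{\neq}$ and $U_{\neq}=u_{\neq}$, this proves
\eqref{th1} and \eqref{th2}. We also have
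$\|\om(t)\|\lesssim e^{-\nu t/2}\mu$ for all $t\ge0$. Since
$\Om-e^{-\nu t}\sin y=\om-a\tV'$, the bound \eqref{th3} follows from
\eqref{V}. \qed

\section{Commutator estimate for the linearized Euler}\label{sec:comm}

In this section and the next we fix $|k|\ge\alpha$. The operators $p$ and
$S$ are Fourier multipliers in $y$, with symbols $p_n=n^2+k^2$ and
$s_n=1-1/p_n$. Note that $p_{n\pm1}\le3p_n$.

\subsection{The conjugate operator}
The operators $A=\sin y\,S$ and $B=\cos y\,S$ are self-adjoint for
$\la\cdot,\cdot\ra_*$, and $[\pa_y,A]=B$, $[\pa_y,B]=-A$. Put
\[
\Theta=[A,B],\qquad \Xi=-\Theta\pa_y,\qquad \Pi=1-A^2-B^2 .
\]
Since $B\pm iA=e^{\pm iy}S$, the operator
$A^2+B^2\pm i\Theta=(B\pm iA)(B\mp iA)$ is the multiplier $s_ns_{n\mp1}$.
So $\Theta,\Xi,\Pi$ are multipliers, with symbols
\begin{equation}\label{symb}
\Theta_n=\frac{2ins_n}{p_{n-1}p_{n+1}},\qquad
\Xi_n=\frac{2n^2s_n}{p_{n-1}p_{n+1}},\qquad
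\Pi_n=\frac12\sum_{m=n\pm1}\frac{p_n+p_m-1}{p_np_m}.
\end{equation}
Define
\[
L=A\pa_y+\tfrac12B=\pa_yA-\tfrac12B=L_0S,\qquad
L_0=\sin y\,\pa_y+\tfrac12\cos y .
\]
This operator is skew-symmetric for $\la\cdot,\cdot\ra_*$, and
\[
\cC:=[B,L]=[B,A]\pa_y+A[B,\pa_y]=\Xi+A^2\ge0 .
\]
We write $|g|_\cC^2=\la\cC g,g\ra_*=\|Ag\|_*^2+\la\Xi g,g\ra_*$.

\begin{lemma}\label{lem:L}
There is $c_0>0$ such that, uniformly in $k$,
\begin{gather}
\|g\|_{H^{-1}_k}\lesssim|g|_\cC,\label{L1}\\
|\la[\cC,L]g,h\ra_*|\le c_0|g|_\cC|h|_\cC,\qquad
\|[p^{1/2},L]g\|\lesssim\|g\|_{H^1_k},\label{L2}\\
\|[\tV S,L]g\|\lesssim\|\tV\|_{C^1}|g|_\cC
\quad\text{for every }\tV\in C^1.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
Let $N=\lceil|k|\rceil$. For $|n|\ge N$ we have $\Xi_n\sim1/p_n$, which
controls these frequencies in \eqref{L1}. For $|n|\le N$ we have
$n+2N\in[N,3N]$ and $p_n\sim p_{n+2N}\sim N^2$. So these frequencies are
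controlled as well, because $\|(e^{-2iNy}-1)Sg\|\le2N\|Ag\|$.

Next, $[A,L]=-AB+\frac12\Theta=-BA-\frac12\Theta$. Therefore
\[
[A^2,L]=-2ABA+\tfrac12(\Theta A-A\Theta).
\]
Since $|\Theta_n|\lesssim p_n^{-1/2}$, the form of this operator is
$O(|g|_\cC|h|_\cC)$ by \eqref{L1}. In the basis $e^{iny}$, the only nonzero
entries of $L$ are $L_{n\pm1,n}=\pm\frac12(n\pm\frac12)s_n=O(p_n^{1/2})$.
We have $|\Xi_{n\pm1}-\Xi_n|\lesssim p_n^{-3/2}$ and
$|p_{n\pm1}^{1/2}-p_n^{1/2}|\le1$. So the entries of $[\Xi,L]$ are
$O(p_n^{-1})$ and those of $[p^{1/2},L]$ are $O(p_n^{1/2})$. With
\eqref{L1}, this gives \eqref{L2}.

Finally,
$[\tV S,L]=-\tV'A-\tV p^{-1}L_0S+L_0p^{-1}\tV S$. The operators
$p^{-1}L_0$ and $L_0p^{-1}$ are bounded from $H^{-1}_k$ to $L^2$, so
\eqref{L3} follows from \eqref{L1}.
\end{proof}

\subsection{The bounded multiplier}

\begin{proposition}\label{prop:M}
There is an operator $M$, self-adjoint for $\la\cdot,\cdot\ra_*$ and bounded
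on $L^2$ and $H^1_k$ uniformly in $k$, such that for real $\tV\in C^1$,
\[
\la i[B+\tV S,M]f,f\ra_*\ge
c\|f\|_{H^{-1}_k}^2-C\|\tV\|_{C^1}^2\|f\|^2 .
\]
\end{proposition}

\begin{proof}
The operator $L$ differs from $\sin y\,\pa_y$ by an operator bounded on
every Sobolev space. So it generates a group on each of these spaces, which
is unitary for $\|\cdot\|_*$. By \eqref{L2},
$\|e^{sL}\|_{H^1_k\to H^1_k}\le Ce^{C|s|}$. Hence there is
$\beta\ge1+16c_0$, independent of $k$, such that the resolvents
$R_\pm=(\tau\mp L)^{-1}$ have norm $O(1/\tau)$ on $L^2$ and on $H^1_k$ for
$\tau\ge\beta$. Note that $R_-$ is the $*$-adjoint of $R_+$. With
$\Lambda=-iL$ and $\varpi(\tau)=1-(\beta/\tau)^{1/2}$, define
\[
M=\frac1{2i}\int_\beta^\infty(R_+-R_-)\,\varpi\,d\tau
=\int_\beta^\infty\frac{\Lambda}{\tau^2+\Lambda^2}\,\varpi\,d\tau .
\]
By the spectral theorem the integral converges strongly, and $M$ is
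self-adjoint with norm at most $\pi/2$. The commutator
$[p^{1/2},R_\pm]=\pm R_\pm[p^{1/2},L]R_\pm$ has norm $O(\tau^{-2})$ from
$H^1_k$ to $L^2$, so $M$ is bounded on $H^1_k$.

By density we may take $f\in H^1$. For $B_1=B$ or $B_1=\tV S$ we have
$[B_1,R_\pm]=\pm R_\pm[B_1,L]R_\pm$, and therefore
\begin{equation}\label{comm}
\la i[B_1,M]f,f\ra_*
=\re\int_\beta^\infty\la[B_1,L]R_+f,R_-f\ra_*\,\varpi\,d\tau .
\end{equation}

\emph{Step 1. The case $B_1=B$.} Let $g=R_\pm f$. By \eqref{L2},
\begin{equation}\label{res}
\re\la\cC g,f\ra_*=\tau|g|_\cC^2\mp\tfrac12\la[\cC,L]g,g\ra_*
\ge\tfrac\tau2|g|_\cC^2 .
\end{equation}
In particular $|R_\pm h|_\cC\le\frac2\tau|h|_\cC$ for all $h\in H^1$.
Commuting one resolvent through $\cC$ gives
\[
\la\cC R_+f,R_-f\ra_*=\la\cC R_+^2f,f\ra_*-\la[\cC,L]R_+^2f,R_-f\ra_* .
\]
The last term is at most $\frac{2c_0}\tau|R_+f|_\cC|R_-f|_\cC$ in absolute
value. In the first term we use $R_+^2=-\pa_\tau R_+$, integrate by parts in
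$\tau$ and apply \eqref{res}. There are no boundary terms, since
$\varpi(\beta)=0$. The same argument applies with $R_+$ and $R_-$
exchanged. Averaging the two results, we get
\[
\la i[B,M]f,f\ra_*\ge\int_\beta^\infty
\Big(\frac\tau4\frac{d\varpi}{d\tau}-\frac{c_0}\tau\Big)
\big(|R_+f|_\cC^2+|R_-f|_\cC^2\big)d\tau .
\]
The coefficient is at least $\frac1{16}(\beta/\tau)^{1/2}$, because
$\beta\ge16c_0$. So
\[
\la i[B,M]f,f\ra_*\gtrsim\mathcal Q:=
\int_\beta^\infty\tau^{-1/2}|R_+f|_\cC^2\,d\tau .
\]
With $g=R_+f$ we have $f=\tau g-\pa_yAg+\frac12Bg$. By \eqref{L1},
$\|f\|_{H^{-1}_k}\lesssim\tau|g|_\cC$. Thus
$\mathcal Q\gtrsim\|f\|_{H^{-1}_k}^2$.

\emph{Step 2. The case $B_1=\tV S$.} By \eqref{comm} and \eqref{L3},
\[
|\la i[\tV S,M]f,f\ra_*|\lesssim\|\tV\|_{C^1}\|f\|
\int_\beta^\infty|R_+f|_\cC\frac{d\tau}\tau
\lesssim\|\tV\|_{C^1}\|f\|\,\mathcal Q^{1/2}.
\]
Young's inequality completes the proof.
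\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
Let $\cM_k=S(1-\delta\sgn(k)M)$, with $\delta>0$ small. This operator is
self-adjoint on $L^2$ and bounded on $H^1_k$, hence on $H^{-1}_k$. Also
$\cE_k(f)=(1+O(\delta))\|f\|_*^2$. Since $VS$ is self-adjoint for
$\la\cdot,\cdot\ra_*$,
\[
\frac d{dt}\cE_k(f)=-\delta a|k|\la i[B+\tV S,M]f,f\ra_*
-2\nu\re\la pf,\cM_kf\ra+2\re\la F,\cM_kf\ra .
\]
As $p\ge\alpha^2>1$, we can fix $\delta$ so that
\[
\re\la pf,\cM_kf\ra-\cE_k(f)\ge
(1-\alpha^{-2}-C\delta)\|p^{1/2}f\|_*^2\gtrsim\|f\|_{H^1_k}^2 .
\]
Now apply Proposition \ref{prop:M}. Its error term contributes at most
$C\delta_0^2a\nu^{2/3}|k|\|f\|^2\lesssim\delta_0^2D_k(f)$, by
\eqref{interp}. This is absorbed if $\delta_0$ is small. \qed

\section{Inviscid damping and vorticity depletion for the linearized Euler}
\label{sec:euler}

\begin{proposition}\label{prop:euler}
Let $\|f\|_{H^2_k}\le1$. For $t\in\R$ put $w=e^{-itB}f$,
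$\psi=\Delta_k^{-1}w$, $G=e^{it\cos y}w$, $\Gamma_0=\pa_y-it\sin y$ and
$\theta=|t|+k^2$. Then
\begin{gather}
\theta^2\|\psi\|+|k|\theta\|\psi\|_{H^1_k}+\theta\|\psi'\|_{L^\infty}
+\|G\|_{H^2_k}\lesssim1,\label{E1}\\
|\pa_y^jG(t,y)|\lesssim(|\sin y|+\theta^{-1/2})^{3/2-j},\qquad j=0,1,
\label{E2}\\
\int_\R\big(\theta\|\psi\|_{H^{-1}_k}+\|\Gamma_0\psi\|\big)dt\lesssim1 .
\label{E3}
\end{gather}
\end{proposition}

By density and complex conjugation we may assume that $f$ is smooth and
$t\ge0$.

\subsection{Vector field and coercive estimate}
The operator $J=\pa_y-itA$ is skew-symmetric for $\la\cdot,\cdot\ra_*$. The
almost conserved quantity of \cite{CJWZ} can be written as
\[
w_1=(J^2-k^2-t^2\Pi)w,\qquad w_1(0)=\Delta_kf .
\]
We have $[\pa_t+iB,J]=-t\Theta$ and $[B,\Pi]=\Theta A+A\Theta$. Hence
\begin{align*}
[\pa_t+iB,J^2]&=2t\,\Xi+it^2(\Theta A+A\Theta),\\
[\pa_t+iB,t^2\Pi]&=2t\,\Pi+it^2(\Theta A+A\Theta).
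\end{align*}
Since $p_{n-1}p_{n+1}=(p_n+1)^2-4n^2$, the formulas \eqref{symb} give
$\Xi_n=2n^2p_n^{-2}+O(p_n^{-2})$ and $\Pi_n=2p_n^{-1}+O(p_n^{-2})$.
Therefore
\begin{equation}\label{w1}
(\pa_t+iB)w_1=2t(\Xi-\Pi)w,\qquad |\Xi_n-\Pi_n|\lesssim k^2p_n^{-2}.
\end{equation}

Fix $\sigma_0\in(0,1)$ so small that
$\sinh^2((1+\sigma_0)x)\le\frac32\sinh^2x$ for $|x|\le1$.

\begin{lemma}\label{lem:coer}
We have $\|J\psi\|_{H^1_k}^2\lesssim\|w_1\|\|\psi\|$, and
$t^2\|\psi\|_{H^{-\sigma}_k}\lesssim\|w_1\|_{H^{-\sigma}_k}$ for
$\sigma\in\{0,\sigma_0\}$.
\end{lemma}

\begin{proof}
Let $q=p^{1+\sigma}$ and $\varphi=q^{-1}w$. Put
$\xi_1=\|q^{1/2}J\varphi\|_*$ and $\xi_2^2=t^2\la\Pi q\varphi,\varphi\ra_*$.
Since $Jw=qJ\varphi-it[A,q]\varphi$,
\[
-\re\la w_1,\varphi\ra_*\ge\re\la Jw,J\varphi\ra_*+\xi_2^2
\ge\xi_1^2-t\|q^{-1/2}[A,q]\varphi\|_*\,\xi_1+\xi_2^2 .
\]
For $m=n\pm1$ we have $|\log(p_n/p_m)|\le2$ and $|p_n-p_m|=|n+m|$. By the
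choice of $\sigma_0$,
\[
\frac{(q_n-q_m)^2}{q_nq_m}
=4\sinh^2\Big(\frac{1+\sigma}2\log\frac{p_n}{p_m}\Big)
\le\frac32\,\frac{(n+m)^2}{p_np_m}\le3\,\frac{p_n+p_m-1}{p_np_m}.
\]
The nonzero entries of $A$ have modulus $|A_{n\pm1,n}|=s_n/2$, and
$s_n\le1$. Let $\varphi_n$ be the coefficients of $\varphi$ in the
normalized Fourier basis. Then the Cauchy--Schwarz inequality and
\eqref{symb} give
\[
\|q^{-1/2}[A,q]\varphi\|_*^2\le\sum_ns_nq_n|\varphi_n|^2\cdot\frac12
\sum_{m=n\pm1}\frac{(q_n-q_m)^2}{q_nq_m}\le3\la\Pi q\varphi,\varphi\ra_* .
\]
As $\sqrt3<2$, we conclude that
\[
\xi_1^2+\xi_2^2\lesssim|\la w_1,\varphi\ra_*|
\le\|w_1\|_{H^{-\sigma}_k}\|\psi\|_{H^{-\sigma}_k}.
\]
Finally, $\Pi_n\sim1/p_n$ gives $\xi_2\sim t\|\psi\|_{H^{-\sigma}_k}$, and
$\varphi=-\psi$ when $\sigma=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:euler}}
\emph{Step 1. The bound for $w_1$.} Since $\|w\|_*$ is conserved,
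$\|w\|\lesssim k^{-2}$ and $\|\psi\|\lesssim k^{-4}$. The right side of
\eqref{w1} has $H^1_k$ norm $O(t|k|\|\psi\|)$. Apply Proposition
\ref{prop:energy} with $\nu=0$, $a=1$, $\tV=0$ and time rescaled by $|k|$.
Using Lemma \ref{lem:coer} for times larger than $k^2$, we get
\begin{align*}
\|w_1(t)\|^2+\int_0^t\|w_1\|_{H^{-1}_k}^2ds
&\lesssim1+\int_0^tk^2s^2\|\psi\|^2ds\\
&\lesssim1+\int_{k^2}^{\max(t,k^2)}\frac{k^2}{s^2}\|w_1\|^2ds .
\end{align*}
Since $\int_{k^2}^\infty k^2s^{-2}ds=1$, Gronwall's inequality yields
\begin{equation}\label{w1b}
\sup_t\|w_1\|^2+\int_0^\infty\|w_1\|_{H^{-1}_k}^2dt\lesssim1 .
\end{equation}

\emph{Step 2. Proof of \eqref{E1}.} By Lemma \ref{lem:coer},
$\|\psi\|\lesssim\theta^{-2}$ and $\|J\psi\|_{H^1_k}\lesssim\theta^{-1}$. By
interpolation,
$\|\psi\|_{H^1_k}\le\|\psi\|^{1/2}\|w\|^{1/2}\lesssim(|k|\theta)^{-1}$. As
$J-\Gamma_0=it\sin y\,p^{-1}$, it follows that
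\begin{equation}\label{Gpsi}
\|\Gamma_0\psi\|_{H^1_k}\lesssim\theta^{-1}.
\end{equation}
Now $\Gamma_0\psi'=(\Gamma_0\psi)'+it\cos y\,\psi$. So $e^{it\cos y}\psi'$
has $H^1$ norm $O(\theta^{-1})$, which bounds $\|\psi'\|_{L^\infty}$.
Writing $J^2-\Gamma_0^2=(J-\Gamma_0)J+\Gamma_0(J-\Gamma_0)$, we also find
\[
\|G\|_{H^2_k}=\|(\Gamma_0^2-k^2)w\|
\lesssim\|w_1\|+t\|\psi\|_{H^1_k}+t^2\|\psi\|\lesssim1 .
\]

\emph{Step 3. Proof of \eqref{E2}.} Let $y_0\in\{0,\pi\}$,
$\delta=\theta^{-1/2}$ and $\chi\in C_c^\infty(-1,1)$. Put
$\chi_\delta=\chi((y-y_0)/\delta)$. We have
$|t\sin y|\le\delta^{-1}$ on its support, so
$\|\Delta_k(e^{it\cos y}\chi_\delta)\|\lesssim\delta^{-3/2}$. Hence
\[
\Big|\int G\chi_\delta\,dy\Big|
=\Big|\int\psi\,\Delta_k(e^{it\cos y}\chi_\delta)\,dy\Big|
\lesssim\delta^{5/2}.
\]
Since $\|G''\|\lesssim1$, Taylor's formula gives
\begin{gather*}
G(y)=G(y_0)+G'(y_0)(y-y_0)+O(|y-y_0|^{3/2}),\\
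G'(y)=G'(y_0)+O(|y-y_0|^{1/2}).
\end{gather*}
Choose first an even $\chi$ with $\int\chi=1$, then an odd $\chi$ with
$\int s\chi(s)\,ds=1$. This gives $|G(y_0)|\lesssim\delta^{3/2}$ and
$|G'(y_0)|\lesssim\delta^{1/2}$, and \eqref{E2} follows.

\emph{Step 4. Proof of \eqref{E3}.} Let
$\gamma(t)=\theta^2\|\psi\|_{H^{-1}_k}$. For $t\le k^2$ we have
$\gamma\lesssim|k|^{-1}$. For $t\ge k^2$, Lemma \ref{lem:coer} and
interpolation give
$\gamma\lesssim\|w_1\|_{H^{-\sigma_0}_k}\lesssim\|w_1\|_{H^{-1}_k}^{\sigma_0}$.
By \eqref{w1b}, $\|\gamma\|_{L^{2/\sigma_0}_t}\lesssim1$. Also
$\|\Gamma_0\psi\|_{H^{-1}_k}\lesssim\theta^{-2}+\theta^{-1}\gamma$.
Interpolating with \eqref{Gpsi}, we get
\[
\theta\|\psi\|_{H^{-1}_k}+\|\Gamma_0\psi\|
\lesssim\theta^{-3/2}+\theta^{-1}(\gamma+\gamma^{1/2}).
\]
This is integrable in time by H\"older's inequality. \qed

\section{Space-time estimates for the linearized NS}\label{sec:st}

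\subsection{A commutator estimate in moving frames}

\begin{lemma}\label{lem:T}
There is a bounded self-adjoint operator $\cT$ on $L^2(\T_{2\pi})$ with
\[
\la i[\cT,W]h,h\ra\gtrsim\|W'h\|_{H^{-1}}^2 ,
\]
such that $\cT_s=e^{-isW}\cT e^{isW}$ is bounded on $H^1$ uniformly in
$s\in\R$.
\end{lemma}

\begin{proof}
By \eqref{V}, $W$ has exactly two critical points, and they are
nondegenerate. They cut the circle into two arcs. It suffices to construct
$\cT$ on each arc $\mathcal I$, with $\cT_s$ mapping $H^1(\mathcal I)$ to
$H^1_0(\mathcal I)$. On $\mathcal I$, the function $r=|W'|$ is comparable
to the distance to the endpoints, and $v=W(y)$ is a coordinate with
$|dv|=r\,dy$. Let $h^\sharp$ denote $h$ as a function of $v$, extended by
zero to $\R$. With $D_v=-i\pa_v$, define
\[
\cT h=r\cdot m(D_v)h^\sharp,\qquad
m(\xi)=\int_0^\xi\la\eta\ra^{-4/3}d\eta .
\]
Then $\la\cT h,g\ra=\la m(D_v)h^\sharp,g^\sharp\ra_{L^2(\R)}$. So $\cT$ is
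bounded and self-adjoint, and
$\la i[\cT,W]h,h\ra=\|h^\sharp\|_{H^{-2/3}(\R)}^2$.

\emph{Step 1. The lower bound.} For $g\in H^1(\mathcal I)$, H\"older's
inequality gives
\[
\int_{W(\mathcal I)}|\pa_vg|^{5/4}dv
=\int_{\mathcal I}|g'|^{5/4}r^{-1/4}dy\lesssim\|g'\|^{5/4}.
\]
So $g$, as a function of $v$, has an extension $\tilde g$ in
$W^{1,5/4}(\R)\subset H^{2/3}(\R)$, with norm $O(\|g\|_{H^1})$. Therefore
\[
\Big|\int_{\mathcal I}W'hg\,dy\Big|=\Big|\int_\R h^\sharp\tilde g\,dv\Big|
\lesssim\|h^\sharp\|_{H^{-2/3}}\|g\|_{H^1}.
\]

\emph{Step 2. The $H^1$ bound.} Let $\|h\|_{H^1}=1$. We have
$\cT_sh=r\mathcal H$, where $\mathcal H=m(D_v+s)h^\sharp$. The derivative
$\mathsf n=\pa_vh^\sharp$ is a measure of total variation $O(1)$, with
possible atoms at the two endpoints. So the Fourier transform of
$\mathcal H$ is $O(\la\xi\ra^{-1})$, and
$\|\mathcal H\|_{L^6(\R)}\lesssim1$ by the Hausdorff--Young inequality.
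Consequently
\[
\int_{\mathcal I}|\mathcal H|^2dy
=\int_{W(\mathcal I)}\frac{|\mathcal H|^2}r\,dv
\le\|\mathcal H\|_{L^6}^2\Big(\int_{\mathcal I}r^{-1/2}dy\Big)^{2/3}
\lesssim1 .
\]
Since $|(r\mathcal H)'|\lesssim|\mathcal H|+r^2|\pa_v\mathcal H|$, it
remains to bound $\vartheta\,\pa_v\mathcal H$ in $L^2(W(\mathcal I),dv)$,
where $\vartheta=(r^{3/2})^\sharp$. We have $\pa_v(r^2)=2W''$, so
$(r^2)^\sharp$ is Lipschitz and $\vartheta\in C^{3/4}(\R)$. Because
$dm/d\xi$ is integrable, the kernel $\mathcal K$ of $m(D_v+s)$ satisfies
$|\mathcal K(v)|\lesssim|v|^{-1}$, uniformly in $s$. In the interior of
$W(\mathcal I)$ we write
\[
\vartheta\,\pa_v\mathcal H=m(D_v+s)(\vartheta\mathsf n)
+\int\big(\vartheta(v)-\vartheta(\tilde v)\big)\mathcal K(v-\tilde v)
\,d\mathsf n(\tilde v).
\]
The factor $\vartheta$ removes the atoms, and
$\|\vartheta\mathsf n\|_{L^2(\R)}=\|rh'\|\lesssim1$. This bounds the first
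term. The kernel of the second term is $O(|v-\tilde v|^{-1/4})$, which is
locally square integrable, so Minkowski's inequality bounds it too. Thus
$\|r\mathcal H\|_{H^1(\mathcal I)}\lesssim1$. Finally, $r\mathcal H$
vanishes at the endpoints, because $\mathcal H\in L^2(\mathcal I)$ and
$1/r$ is not square integrable near either of them.
\end{proof}

By self-adjointness, $\cT_s$ is also bounded on $H^{\pm1}_k$, uniformly in
$s$ and $k\neq0$. Hence, for all $k$,
\begin{equation}\label{TD}
D_k(\cT_s\zeta)\lesssim D_k(\zeta).
\end{equation}
For $k=0$ this uses that $\zeta$ has mean zero.

\subsection{Proof of Proposition \ref{prop:st}}
Fix $\bar t\in I$ and let
$Y^2=\|f(\bar t)\|^2+\int_{t_-}^{\bar t}D_k(f)\,dt$. On $[t_-,\bar t]$ we
solve the backward problem
\[
-\pa_t\eta-ikVS\eta-\nu\Delta_k\eta=F_*:=\nu pf+a|k|p^{-1}f,\qquad
\eta(\bar t)=f(\bar t),
\]
where the last term of $F_*$ is omitted if $k=0$. Note that
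\[
|\la F_*,h\ra|\le D_k(f)^{1/2}D_k(h)^{1/2},\qquad
\la f,F_*\ra_*\sim D_k(f).
\]
With $\zeta=S\eta$ we have
$\frac d{dt}\la f,\eta\ra_*=\la F,\zeta\ra-\la f,F_*\ra_*$. Thus
\[
Y^2\lesssim\|f(t_-)\|\|\zeta(t_-)\|
+\Big|\int_{t_-}^{\bar t}\la F,\zeta\ra\,dt\Big| .
\]
Extend $\zeta$ by zero to $I$. It suffices to prove
$\|\zeta\|_{Z_k}\lesssim Y$ and to take the supremum over $\bar t$.

After reversing time, $\eta$ solves \eqref{lin} with $-k$ in place of $k$.
So Proposition \ref{prop:energy}, or the heat energy identity if $k=0$,
gives $\|\zeta\|_{X_k}\lesssim Y$. Next, $\pa_t\zeta+ikaW\zeta=F_{**}$, where
\[
F_{**}=-ik(V-aW)\zeta+ikp^{-1}(V\zeta)-\nu\Delta_k\zeta-SF_* .
\]
By \eqref{V}, $\|V-aW\|_{L^\infty}\lesssim\nu^{2/3}$ on $[0,T_1]$. Together
with \eqref{interp} and $a\sim1$, this gives
\[
|\la F_{**},h\ra|\lesssim\big(D_k(\zeta)+D_k(f)\big)^{1/2}D_k(h)^{1/2}.
\]
For $l\in\alpha\Z$, the function $h=e^{ilt_*W}\zeta$ satisfies
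\[
\frac d{dt}\la\cT h,h\ra=(l-k)a\,\la i[\cT,W]h,h\ra
+2\re\la F_{**},\cT_{lt_*}\zeta\ra .
\]
Integrating in time and using Lemma \ref{lem:T} and \eqref{TD}, we obtain
\[
|k-l|\int_I\|W'h\|_{H^{-1}}^2dt\lesssim Y^2,
\]
uniformly in $l$. \qed

\section{The approximate solution}\label{sec:app}

This section proves Proposition \ref{prop:app}. We estimate one mode
$0<|k|\le\nu^{-1/9}$, omit the index $k$, and normalize $\mu_k=1$. The
modes are then summed using \eqref{mu}. Proposition \ref{prop:euler} is
applied at the time $kt_*$, so that
$\theta=|k|t_*+k^2\gtrsim|k|\la t\ra$ and
$\tG=e^{-\lambda^2\sin^2y}G$. For $t\le T_1$ we have
\begin{equation}\label{range}
\lambda\sim|k|z^{3/2},\qquad \lambda^2\lesssim\theta,\qquad
\nu^{1/3}\lesssim\la z\ra^{-3/2},\qquad z+z^{3/2}\lesssim\la t\ra^{1/2}.
\end{equation}
The second bound holds because $\nu|k|t^2\le1$.

\subsection{The vorticity}
Let $N=|k|\la z\ra^{3/2}$. We claim that
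\begin{equation}\label{prof}
\begin{aligned}
\|\pa_y^j\tG\|&\lesssim N^{j-2}, && j=0,1,2,\\
\|(|\sin y|+\nu^{1/3})\pa_y^j\tG\|&\lesssim\la z\ra^{-3/2}N^{j-2},
&& j=0,1 .
\end{aligned}
\end{equation}
We use the bound
$|\pa_y^ie^{-\lambda^2\sin^2y}|\lesssim\lambda^ie^{-\lambda^2\sin^2y/2}$,
valid for $i\le2$. If $z\le1$, then $\lambda\lesssim|k|\sim N$, and the
claim follows from $\|G\|_{H^2_k}\lesssim1$. If $z\ge1$, then
$\lambda\sim N$ and $\theta^{-1/2}\lesssim\lambda^{-1}$. The term containing
$G''$ is bounded by \eqref{E1}. By \eqref{E2}, every other term of
$\pa_y^j\tG$ is $O(\lambda^{j-3/2}e^{-\lambda^2\sin^2y/4})$, which has $L^2$
norm $O(\lambda^{j-2})$. A factor $\sin y$ gains $\lambda^{-1}$. With
\eqref{range}, this proves \eqref{prof}.

In particular $\|\tG\|_{L^\infty}\lesssim N^{-3/2}$ and
$\|\tG'\|_{L^\infty}\lesssim1$. The $k$-th modes of $\om_L$ and
$\Gamma\om_L$ are $e^{-ikt_*W}\tG$ and $e^{-ikt_*W}\tG'$, so \eqref{app1}
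follows. Also
$t|k|\|\tG\|_{H^1}\lesssim t\la z\ra^{-3/2}\le\nu^{-1/3}$, which is
\eqref{app2}.

\subsection{The velocity}
By \eqref{V} and \eqref{range},
\[
|g|\le1,\qquad |g'|\lesssim|k|(z+z^{3/2}),\qquad |g''|\lesssim k^2(z+z^3).
\]
By \eqref{E1}, $\|\psi\|_{L^\infty}\lesssim k^{-2}\la t\ra^{-3/2}$ and
$\|\psi'\|_{L^\infty}\lesssim\la t\ra^{-1}$. These bounds and \eqref{range}
give \eqref{app3}.

Next, $\Delta_k\rho=g''\psi-2(g'\psi)'=-g''\psi-2g'\psi'$. The first
expression gives
\[
\|\rho\|_{H^1_k}\lesssim
\big(|k|^{-1}\|g''\|_{L^\infty}+\|g'\|_{L^\infty}\big)\|\psi\|
\lesssim|k|^{-1}(z+z^3)\la t\ra^{-2}.
\]
The function $(z+z^3)\la t\ra^{-2}\le\nu^{1/3}\la t\ra^{-1}+\nu t$ is
$O(\nu^{1/3})$ in both $L^\infty(0,T_1)$ and $L^2(0,T_1)$. The second
expression gives
\[
\|\rho\|_{H^2_k}\lesssim(z+z^3)\la t\ra^{-2}+(z+z^{3/2})\la t\ra^{-1}
\lesssim\nu^{5/18},
\]
which is $O(1)$ in $L^2(0,T_1)$. Since
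$\|(\pa_y,k)\rho\|_{L^\infty}^2\lesssim\|\rho\|_{H^1_k}\|\rho\|_{H^2_k}$, we
obtain \eqref{app4}.

For $t\le T_0$ we have $|k|z\le1$ and $\lambda^2\lesssim|k|z$, so
$\|g'\|_{C^2}\lesssim|k|z$. Hence
\[
|k|\|\rho\|\lesssim\|g''\psi\|_{H^{-1}_k}+|k|\|g'\psi\|_{H^{-1}_k}
\lesssim\nu^{1/3}|k|\,\theta\|\psi\|_{H^{-1}_k}.
\]
By \eqref{E3} and the change of variable $t\mapsto kt_*$, the time integral
of the right side is $O(\nu^{1/3})$. This is the first half of
\eqref{app5}.

\subsection{The error}
The linearized Euler equation gives
$\pa_tG=-ika\cos y\,e^{ikt_*\cos y}\psi$. A direct computation then yields
\[
Er=\sum_ke^{ikx-ikt_*W}E_k-a\tV''\pa_x\phi_L+u_L\cdot\na\om_L,
\]
where
\begin{align*}
E_k={}&ik(V-aW)\tG-\nu\Delta_k\tG+i\nu kt_*(2W'\tG'+W''\tG)\\
&+\nu k^2t_*^2(W'^2-\sin^2y)\tG .
\end{align*}
By \eqref{V}, $|W'|\lesssim|\sin y|+\nu^{1/3}$ and
$|W'^2-\sin^2y|\lesssim\nu^{1/3}(|\sin y|+\nu^{1/3})$. So \eqref{prof}
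bounds the four terms as follows:
\[
\|E_k\|\lesssim\nu z\la z\ra^{-3}+\nu+\nu^{2/3}z\la z\ra^{-3}
+\nu^{2/3}z^2\la z\ra^{-9/2}\lesssim\nu+\nu^{2/3}\la z\ra^{-2}.
\]
The integral of this over $[0,T_1]$ is $O(\nu^{1/3})$. By \eqref{E1},
$\|\pa_x\phi_L\|\lesssim\mu\la t\ra^{-2}$. So the term containing $\tV''$ is
$O(\nu^{1/3}\mu)$ in $L^1L^2$. Finally,
\[
u_L\cdot\na\om_L=\pa_x\phi_L\,\Gamma\om_L-\Gamma\phi_L\,\pa_x\om_L .
\]
The $k$-th mode of $\Gamma\phi_L$ is
$g(\Gamma_0\psi-\lambda^2\sin2y\,\psi)$. Its norm is at most
$\|\Gamma_0\psi\|+C\lambda\|\psi\|$, and
$\lambda\|\psi\|\lesssim\nu^{1/2}\la t\ra^{-1/2}$. By \eqref{E3},
$\|\Gamma\phi_L\|_{L^1L^2}\lesssim\mu$. With \eqref{app1} we get
$\|u_L\cdot\na\om_L\|_{L^1L^2}\lesssim\mu^2\lesssim\nu^{1/3}\mu$. This
completes the proof of \eqref{app5}. \qed

\section{Nonlinear energy estimates}\label{sec:nl}

The following lemma is used in both the medium-time and large-time regimes.

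\begin{lemma}\label{lem:bil}
Let $f$ have mean zero and let $\mathsf u=\na^\perp\Delta^{-1}f$. Then, at
any time $t\ge0$,
\begin{equation}\label{uinf}
\|\mathsf u_{\neq}\|_{L^\infty}\lesssim\nu^{-1/6}a^{-1/3}D(f_{\neq})^{1/2},
\end{equation}
and for every $\zeta$,
\begin{multline}\label{bil}
|\la(V+V'')\pa_x\Delta^{-1}f,\zeta\ra|+|\la\mathsf u\cdot\na f,\zeta\ra|\\
\lesssim\big(\epsilon_1+\nu^{-2/3}a^{-1/3}\|f\|\big)
D(f_{\neq})^{1/2}D(\zeta)^{1/2}.
\end{multline}
\end{lemma}

\begin{proof}
For $k\ne0$, the Gagliardo--Nirenberg inequality gives
\[
\|\mathsf u_k\|_{L^\infty}^2\lesssim
\|f_k\|_{H^{-1}_k}^{3/2}\|f_k\|_{H^1_k}^{1/2}
\lesssim\min\big\{(a|k|)^{-3/4}\nu^{-1/4},\ \nu^{-1}|k|^{-3}\big\}D_k(f_k).
\]
Splitting the sum at $|k|=(a/\nu)^{1/3}$, we see that these minima add up
to $O(\nu^{-1/3}a^{-2/3})$. Now \eqref{uinf} follows from the
Cauchy--Schwarz inequality.

Since $\|V+V''\|_{C^1}\lesssim\epsilon_1a$, the first term of \eqref{bil}
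is at most
$C\epsilon_1\sum_{k\neq0}a|k|\|f_k\|_{H^{-1}_k}\|\zeta_k\|_{H^{-1}_k}$. For
the second term, write
$\mathsf u\cdot\na f=\na\cdot(\mathsf u_{\neq}f)+P_0\mathsf u^x\,\pa_xf$.
This gives
\[
|\la\mathsf u\cdot\na f,\zeta\ra|\le
\|\mathsf u_{\neq}\|_{L^\infty}\|f\|\|\na\zeta\|
+\|P_0\mathsf u^x\|_{L^\infty}\sum_k|k|\|f_k\|\|\zeta_k\| .
\]
We conclude using \eqref{uinf}, \eqref{interp} and
$\|P_0\mathsf u^x\|_{L^\infty}\lesssim\|f\|$.
\end{proof}

\subsection{Energy estimate in the short-time regime}
We prove Proposition \ref{prop:short} by testing \eqref{ome} with $S\om_e$.
The term $V\pa_xS\om_e$ drops out. As $u$ is divergence free,
\[
|\la u\cdot\na\om_e,S\om_e\ra|
=|\la\om_eu,\na\Delta^{-1}P_{\neq}\om_e\ra|
\lesssim\|u\|_{L^4}\|\om_e\|^2\lesssim(\mu+\|\om_e\|)\|\om_e\|^2 .
\]
By \eqref{app1} and \eqref{app4},
$\|u_r\cdot\na\om_L\|\lesssim\mu\la t\ra(\|\om_e\|+\nu^{1/3}\mu)$. So, as
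long as $\|\om_e\|\le\nu^{1/3}$,
\[
\frac d{dt}\|\om_e\|_*\lesssim\|Er\|+\|\pa_x\rho\|
+(\nu^{1/3}+\mu\la t\ra)\big(\|\om_e\|_*+\nu^{1/3}\mu\big).
\]
We have $\int_0^{T_0}(\nu^{1/3}+\mu\la t\ra)\,dt\lesssim1$. Gronwall's
inequality, \eqref{app5} and \eqref{ome0} now give
$\|\om_e\|\lesssim\nu^{1/3}\mu$. This is much smaller than $\nu^{1/3}$, so
by continuity the bound holds on all of $[0,T_0]$. \qed

\subsection{Energy estimate in the medium-time regime}
We prove Proposition \ref{prop:mid}. Let $I=[T_0,T]$ with $T\le T_1$, and
put
\[
Y=\|\om_e\|_X,\qquad \cN=\nu^{1/3}\mu+\epsilon_1Y+\nu^{-2/3}Y^2 .
\]
We split the forcing in \eqref{ome} as
$F=F_1-u_L\cdot\na\om_e-u_r\cdot\na\om_L$, where
\[
F_1=-Er+V''\pa_x\rho+(V+V'')\pa_x\Delta^{-1}\om_e-u_r\cdot\na\om_e .
\]

\emph{Step 1. The perturbative terms.} We have
\begin{gather*}
|\la V''\pa_x\rho,\zeta\ra|\lesssim\||D_x|^{1/2}\na\rho\|D(\zeta)^{1/2},\\
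|\la\na^\perp\rho\cdot\na\om_e,\zeta\ra|
\le\nu^{-1/2}\|\na\rho\|_{L^\infty}\|\om_e\|D(\zeta)^{1/2}.
\end{gather*}
Together with \eqref{app4}, \eqref{app5} and \eqref{bil}, these show that
for every $\zeta$,
\begin{equation}\label{F1}
\int_I|\la F_1,\zeta\ra|\,dt\lesssim\cN\|\zeta\|_X .
\end{equation}

\emph{Step 2. The transport term.} We claim that if $Q\zeta=0$, then for
every $h$,
\begin{equation}\label{tr}
\int_I|\la u_L\cdot\na h,\zeta\ra|\,dt
\lesssim\epsilon_1\|h\|_{L^\infty L^2}\|\zeta\|_X .
\end{equation}
After an integration by parts, \eqref{app3} bounds the integrand by
\[
C\mu\|h\|\big(t^{-1}\|\pa_x\zeta\|+t^{-3/2}\|\pa_y\zeta\|\big).
\]
For $t<\nu^{-1/3}$ we use $\|\pa_x\zeta\|\le K\|\zeta\|$ and \eqref{K}. The
remaining contributions are bounded using
$\|\na\zeta\|_{L^2L^2}\le\nu^{-1/2}\|\zeta\|_X$ and
\[
\|t^{-1}\|_{L^2(\nu^{-1/3},\infty)}+\|t^{-3/2}\|_{L^2(T_0,\infty)}
\lesssim\nu^{1/6}.
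\]
Each contribution carries the factor $\mu\nu^{-1/3}\lesssim\epsilon_1$,
which proves \eqref{tr}.

\emph{Step 3. High frequencies.} We integrate the energy identity of each
mode over $[T_0,\min(t,t_k)]$ and sum in $k$:
\begin{multline*}
\sum_k\|\om_{e,k}(\min(t,t_k))\|_*^2
+2\nu\int_{T_0}^t\|\na Q\om_e\|_*^2\,ds\\
=\|\om_e(T_0)\|_*^2+2\int_{T_0}^t\la F,SQ\om_e\ra\,ds .
\end{multline*}
The left side controls all of $\|Q\om_e\|_X$. Indeed, the remaining part of
$D(Q\om_e)$ is at most $K^{-1}\|Q\om_e\|^2$, and $K^{-1}$ is integrable by
\eqref{K}. On the right side, $\la u_L\cdot\na Q\om_e,Q\om_e\ra=0$, so
\[
\la u_L\cdot\na\om_e,SQ\om_e\ra
=-\la u_L\cdot\na Q\om_e,(1-Q)\om_e\ra
-\la\om_eu_L,\na\Delta^{-1}Q\om_e\ra .
\]
By \eqref{tr} and \eqref{app3}, the time integral of this is
$O((\epsilon_1+\mu|\log\nu|)Y^2)=O(\epsilon_1Y^2)$. The other terms of $F$
are bounded by \eqref{F1} and \eqref{re2}. With Proposition
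\ref{prop:short}, we obtain
\begin{equation}\label{high}
\|Q\om_e\|_X^2+\sum_{t_k\le T}\|\om_{e,k}(t_k)\|^2
\lesssim\nu^{2/3}\mu^2+\cN Y .
\end{equation}

\emph{Step 4. Low frequencies.} For each $k$ with $t_k\le T$, apply
Proposition \ref{prop:st} on $[t_k,T]$, and extend the test functions by
zero to $I$. Taking the $\ell^2$ norm in $k$ and using $\ell^2$ duality, we
get
\[
\|(1-Q)\om_e\|_X\lesssim
\Big(\sum_{t_k\le T}\|\om_{e,k}(t_k)\|^2\Big)^{1/2}
+\sup_{\|\zeta\|_Z\le1,\ Q\zeta=0}\Big|\int_I\la F,\zeta\ra\,dt\Big| .
\]
The supremum is $O(\cN)$ by \eqref{F1}, \eqref{tr} and \eqref{re1}.

\emph{Step 5. Conclusion.} Step 4 and \eqref{high} give
$Y^2\lesssim\cN Y+\cN^2$, hence $Y\lesssim\cN$. For small $\epsilon_1$ this
means
\[
Y\lesssim\nu^{1/3}\mu+\nu^{-2/3}Y^2 .
\]
The quantity $Y$ is continuous in $T$. At $T=T_0$ it is
$O(\nu^{1/3}\mu)$, and $\nu^{1/3}\mu\lesssim\epsilon_1\nu^{2/3}$. A
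continuity argument yields $Y\lesssim\nu^{1/3}\mu$ up to $T=T_1$. \qed

\subsection{Energy estimate in the large-time regime}
We prove Proposition \ref{prop:long}. Let
$\cE=\sum_{k\ne0}\cE_k(\om_k)\sim\|\om_{\neq}\|^2$ and $D=D(\om_{\neq})$.
Suppose that
\begin{equation}\label{boot}
\|\om(t)\|\le\epsilon_3\nu^{2/3}a^{1/3}\qquad\text{on }[T_1,T],
\end{equation}
where $\epsilon_3$ is a small constant. Apply Proposition
\ref{prop:energy} to the nonzero modes of \eqref{pert}. Then use
\eqref{bil} with $\zeta=\sum_{k\neq0}\cM_k\om_ke^{ikx}$, for which
$D(\zeta)\lesssim D$. The result is
\[
\frac{d\cE}{dt}+2\nu\cE+cD\le C(\epsilon_1+\epsilon_3)D\le\frac c2D .
\]
By \eqref{interp}, $D\gtrsim\nu^{1/2}\cE$ for $t\le1/\nu$. So for small
$\epsilon$ we have $\frac d{dt}(e^{2\Phi}\cE)+\frac c4e^{2\Phi}D\le0$. Since
$\Phi(T_1)\lesssim1$,
\begin{equation}\label{nz}
\sup_{[T_1,T]}e^{2\Phi}\|\om_{\neq}\|^2+\int_{T_1}^Te^{2\Phi}D\,dt
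\lesssim\|\om(T_1)\|^2 .
\end{equation}
The zero mode $\bar\om=P_0\om$ has mean zero and solves
$\pa_t\bar\om-\nu\bar\om''=-\pa_yP_0(u^y_{\neq}\om)$. By Poincar\'e's
inequality, \eqref{uinf} and \eqref{boot},
\[
\frac d{dt}\|\bar\om\|^2+\nu\|\bar\om\|^2
\le\nu^{-1}\|u_{\neq}\|_{L^\infty}^2\|\om\|^2\lesssim D .
\]
We multiply by $e^{\nu t}\le e^{2\Phi}$, integrate, and use \eqref{nz}. This
gives $\|\om(t)\|\lesssim a^{1/2}\|\om(T_1)\|$ on $[T_1,T]$. If
$\epsilon_2$ is small compared with $\epsilon_3$, then \eqref{boot} holds
strictly at $T_1$ and has just been improved. So we may take $T=\infty$.
\qed

\section{Control of the reaction term}\label{sec:re}

It remains to prove Proposition \ref{prop:re}. Let
$\phi_r=\Delta^{-1}\om_e+\rho$, so that $u_r=\na^\perp\phi_r$, and let
$Y_1=\|\om_e\|_X+\nu^{1/3}\mu$. By \eqref{app4},
\begin{equation}\label{ur}
\|u_r\|_{L^\infty L^2}+\||D_x|^{1/2}u_r\|_{L^2L^2}\lesssim Y_1 .
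\end{equation}

\subsection{Proof of \eqref{re1}}
We decompose
\[
u_r\cdot\na\om_L=u_r^x\pa_x\om_L+u_r^y\,\Gamma\om_L
-t_*W'\pa_x\phi_r\,\pa_x\om_L .
\]
The component $u_r^y$ has no zero mode. So by \eqref{app1} and \eqref{ur},
the first two terms are bounded in $L^1L^2$ by
\[
C\mu Y_1\Big(\int_0^\infty\la z\ra^{-2}dt+T_1^{1/2}\Big)
\lesssim\mu\nu^{-1/3}Y_1\lesssim\epsilon_1Y_1 .
\]
The pairing of the third term with $\zeta$ equals
\[
\sum_{k,l}t_*\,l(k-l)\,
\big\la\phi_{r,k-l}\,\tG_l,\ W'e^{ilt_*W}\zeta_k\big\ra .
\]
Since $H^1(\T_{2\pi})$ is an algebra, \eqref{app2} and the definition of
$Z_k$ bound the time integral of its absolute value by
\[
C\sum_l\nu^{-1/3}\mu_l\sum_k
\big\||k-l|^{1/2}\phi_{r,k-l}\big\|_{L^2H^1}\|\zeta_k\|_{Z_k}.
\]
By the Cauchy--Schwarz inequality in $k$, \eqref{ur} and \eqref{mu}, this
is $O(\epsilon_1Y_1\|\zeta\|_Z)$. \qed

\subsection{Proof of \eqref{re2}}
Only the times $T_0\le t<\nu^{-1/3}$ contribute, and for these
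$K\ge\nu^{-1/4}\ge2\nu^{-1/9}$. Both $\om_L$ and $\rho$ are supported in
$|k|\le\nu^{-1/9}$. So $Q(u_r\cdot\na\om_L)$ involves only the modes
$|k|>K/2$ of $\na^\perp\Delta^{-1}\om_e$, whose $L^2$ norm is at most
$2K^{-1}\|\om_e\|$. By \eqref{app1},
\[
\|Q(u_r\cdot\na\om_L)\|\lesssim\mu\,\frac tK\,\|\om_e\| .
\]
Integrating in time and using \eqref{K} and \eqref{mu}, we obtain
\eqref{re2}. This completes the proof of Proposition \ref{prop:re}, and
hence of Theorem \ref{main}. \qed

\end{document}
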